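# Generic Rigidity in 3-Space Is a Finite-State Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is rigid if a generic framework of bars and joints built on it cannot be deformed. Rigidity in the plane is expressible in Monadic Second Order Logic (MSO), so it can be decided by tree automata on graphs of bounded tree width. We prove that rigidity in three dimensions is also a finite-state property. The main step is an exact formula for the rank of a union of two graphs, which inspects only a bounded number of vertices besides the separator. On graphs of bounded tree width, it follows that the rank is computable in linear time and that rigidity is definable in MSO with counting. Moreover, MSO extended with the closure operator of the rigidity matroid is decidable on these graphs. The proofs use the rank formula of Clinch, Jackson and Tanigawa for the cofactor matroid. They apply to bar-joint frameworks through the recent proof of Graver's maximality conjecture.

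## 1 Introduction

A bar-joint framework is a graph whose vertices are points of $\mathbb R^d$ and whose edges are bars of fixed length. It is rigid if every continuous motion that respects the bars preserves all distances. For generic points, this depends only on the graph [2], and is governed by the *generic rigidity matroid* $\mathcal R_d$. Rigidity has applications in engineering, molecular conformation and sensor network localization [12].

Large structures are often assembled from parts that meet in a few joints, and one would like to analyse the parts separately. In the plane this can be done. A graph is independent in $\mathcal R_2$ if and only if doubling any one of its edges gives a union of two forests [17, 18]. This condition is an MSO sentence. By Courcelle's theorem [10], a part attached along $b$ joints therefore has one of finitely many behaviours.

We ask whether the same is true in three dimensions. A part acts on the rest of the structure through a subspace of $\mathbb R^{3b}$, which depends on the coordinates of all its vertices, and there are infinitely many such subspaces. The combinatorial obstacle is that two vertices can be at a fixed distance without lying in any common rigid subgraph. Such implied bars may cross a separator and take part in further dependencies.

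We give a positive answer, in two steps. First, we show that the number of maximal implied cliques with at least five vertices that cross a separator is bounded in terms of the size of the separator. This yields a gluing formula for the rank (Theorem 2). Second, we turn the formula into a tree automaton, and use it to translate statements about rigidity into MSO over trees. We obtain the following.

- The classes of rigid graphs and of independent graphs are recognizable. Hence, for each $k$, both properties are definable in MSO with counting on graphs of tree width at most $k$ (Theorem 4).
- On these graphs, the rank is computable in deterministic linear time (Corollary 1).
- MSO with a predicate for "the bars in $F$ fix the distance between $u$ and $v$" has linear-time model checking, and decidable satisfiability and entailment, on these graphs (Theorem 3 and Corollary 1).

**Related Work.** Clinch, Jackson and Tanigawa proved that Whiteley's $C^1_2$-cofactor matroid [21] is the unique maximal abstract 3-rigidity matroid [8], and determined its rank function [9]. Graver [14] had conjectured that $\mathcal R_3$ is this maximal matroid, and a recent preprint proves his conjecture [22]. Another preprint gives a deterministic polynomial-time algorithm for rigidity in 3-space, using ranks over skew fields [23]. These results concern one graph at a time. Decidability for infinite families of graphs requires, in addition, control of the information that passes through a separator. The classical gluing lemma [12] gives such control when both sides are rigid. The examples of Cheng, Sitharam and Streinu [7] show that implied bars can occur without any nontrivial rigid subgraph.

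On the logical side, Bernstein and Vaduthala [3] proved that rigidity is not first-order definable. Hliněný [15] extended Courcelle's theorem to matroids of bounded branch width represented over a *finite* field, which does not cover generic frameworks. Král' [16] and Funk, Mayhew and Newman [13] showed that a bound on the number of behaviours across a separation can replace the finite field. We prove a bound of this kind for vertex separators in $\mathcal R_3$. The passage from such a bound to algorithms follows the established method of representatives with integer offsets [5]. We know of no earlier finite-state, MSO-definability or decidability result of this kind for rigidity in 3-space.

## 2 Preliminaries

Graphs are finite and simple, and are identified with their edge sets when convenient. We write $K(X)$ for the complete graph on $X$, and $G[A]$ for the subgraph of $G$ induced by $A$. The proofs of all our statements are in Appendix A.

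**Rank, Stresses and Closure.** Place the vertices at points $p_v\in\mathbb R^3$ with algebraically independent coordinates. The *rigidity matrix* has a row for each edge $uv$, with $p_u-p_v$ in the three columns of $u$, with $p_v-p_u$ in those of $v$, and with zeros elsewhere. The *rank* $r(F)$ of an edge set is the rank of its rows. It is submodular and computable, and depends only on the isomorphism type of $F$. The set $F$ is *independent* if $r(F)=|F|$.

A *stress* of $F$ is a linear dependency among its rows. The stresses form a space of dimension $\operatorname{null}(F)=|F|-r(F)$. The *closure* $\operatorname{cl}(F)$ is the set of pairs $uv$ with $r(F\cup\{uv\})=r(F)$. A graph on $V$ is *closed* if it equals its closure, and *rigid* if its closure is $K(V)$.

Let $\rho(n)=\binom n2$ for $n\le 2$, and $\rho(n)=3n-6$ for $n\ge3$. The following facts are standard [19, 21].

- **(R1)** $r(K(X))=\rho(|X|)$.
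- **(R2)** Joining a new vertex to at most three vertices preserves independence.
- **(R3)** Deleting an edge $yw$, and joining a new vertex to $y$, $w$ and two other vertices, preserves independence.

By (R1) and (R2), $K_5$ is a minimal dependent set. By (R2), the support of a nonzero stress has minimum degree at least four.

**Covers.** A family $\mathcal X$ of vertex sets is *2-thin* if any two members share at most two vertices. It is *4-shellable* if it can be ordered so that each member meets the union of the earlier ones in at most four vertices. It *covers* $F$ if each edge of $F$ lies inside a member. For a pair $e$ of vertices, $\deg(e)$ is the number of members containing $e$. The pair is a *hinge* if $\deg(e)\geq2$.

**Theorem 1 ([9], with [8, 22]).** *For every $F\subseteq K(V)$,*

$$r(F)=\min\Big\{|F_0|+\sum_{X\in\mathcal X}(3|X|-6)-\sum_{h\text{ hinge}}(\deg(h)-1)\Big\}.$$

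*The minimum is over all $F_0\subseteq F$ and all 2-thin, 4-shellable families $\mathcal X$ of subsets of $V$, each of size at least five, that cover $F\setminus F_0$.*

*Remark.* The formula is proved in [9] for the cofactor matroid, which equals $\mathcal R_3$ by [8, 22]. This is our only use of the preprint [22]. The cofactor matroid is also linear and satisfies (R1)–(R3) [21]. Hence all our theorems hold for it independently of [22].

**Terms and Tree Width.** A *$b$-graph* is a graph with $b$ distinct *boundary* vertices, numbered $1,\dots,b$. Its other vertices are *interior*. We use the following constants and operations.

- The constant $\mathbf 0$ consists of the boundary vertices alone, and $\mathbf e_{ij}$ has in addition the edge $ij$.
- $G\oplus H$ is the union of disjoint copies of $G$ and $H$, with equally numbered boundary vertices identified and parallel edges merged.
- $\mathrm{new}_i(G)$ makes vertex $i$ interior, and gives the number $i$ to a fresh isolated vertex.

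A *$b$-term* $t$ is a term over these symbols, and $G_t$ is its value. It is *complete* if every leaf $\mathbf e_{ij}$ has ancestors labelled $\mathrm{new}_i$ and $\mathrm{new}_j$. A complete term *denotes* the graph induced by the interior vertices of $G_t$. The graphs of tree width at most $k$ are exactly those denoted by complete $(k+1)$-terms [11]. For fixed $k$, such a term can be computed from the graph in linear time [4].

### 2.1 Syntax and Semantics of MSO with Rigidity

MSO has variables for vertices, edges, vertex sets and edge sets, with atoms for equality, membership and incidence. CMSO adds atoms for the cardinality of a set modulo a constant. The logic RMSO extends MSO with the atom $\mathit{link}(F,u,v)$, where $F$ is an edge set and $u,v$ are vertices:

$$G\models \mathit{link}(F,u,v)\iff u\ne v\ \text{ and }\ uv\in\operatorname{cl}(F).$$

The pair $uv$ need not be an edge of $G$. We say that $\varphi$ *entails* $\psi$ on a class of graphs if every model of $\varphi$ in the class is a model of $\psi$.

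*Example.* Independence of $F$ is expressed by saying that $\neg\mathit{link}(F\setminus\{e\},u,v)$ holds for every edge $e=uv$ of $F$. Rigidity of $G[X]$ is expressed by $\mathit{link}(E(G[X]),u,v)$ for all distinct $u,v\in X$. One can then define circuits, maximal rigid subgraphs, rigidity after the deletion of any edge, and connectivity of the rigidity matroid. ∎

## 3 The Rank of a Graph across a Separator

### 3.1 Clusters

We first describe the stresses of a closed graph. The next lemma is essentially Dress's rank formula, verified in [9]. We derive the form that we need from Theorem 1.

**Lemma 1.** *Every closed graph $Z$ on $V$ has a 2-thin, 4-shellable family of cliques of size at least five, called its* clusters, *such that:*

1. *The stress space of $Z$ is the direct sum of the stress spaces of the graphs $K(X)$, where $X$ ranges over the clusters.*
2. *For every $A\subseteq V$,*
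$$r(Z[A])=\sum_X\rho(|X\cap A|)+\sum_{e\in Z[A]}(1-\deg(e)).$$
3. *Every clique of $Z$ with five vertices lies in a cluster.*

### 3.2 Crossing Clusters

For the rest of this section, let $G_1$ and $G_2$ be graphs on $V_1$ and $V_2$. Put

$$V=V_1\cup V_2,\qquad B=V_1\cap V_2,\qquad b=|B|,\qquad \eta=b+\binom b3 .$$

Let $Z$ be the closure of $G_1\cup G_2$ on $V$. A vertex set, and in particular an edge, is *crossing* if it meets both $V_1\setminus B$ and $V_2\setminus B$. The graph $G_1\cup G_2$ has no crossing edge, but $Z$ may have many.

*Example.* Let $B$ consist of two disjoint triples $S,S'$, and let

$$G_1=K(S\cup\{u\})\cup K(S'\cup\{u\}),\qquad G_2=K(S\cup\{v\})\cup K(S'\cup\{v\}).$$

The union is the *double banana*, which has 18 edges and rank 17. Its closure has the crossing edge $uv$. The clusters are $S\cup\{u,v\}$ and $S'\cup\{u,v\}$. Both are crossing, and they meet in a hinge disjoint from $B$. ∎

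List the crossing clusters as $X_1,\dots,X_m$, in the order inherited from a shelling, and set

$$T_i=X_i\cap(X_1\cup\dots\cup X_{i-1}).$$

Thus $|T_i|\le4$. The crossing edges of $Z$ add nothing to the rank. So whatever rank they add within a cluster must be compensated by crossing hinges. A cluster with a small $T_i$ has too few of these.

**Lemma 2.** *At most $5\eta$ indices $i$ satisfy $|T_i|\le3$.*

A cluster attached along four vertices creates no new degree of freedom. Either it removes one, which can happen only a bounded number of times, or its four vertices were already at fixed distances. In the second case, we show that all four were already shared by earlier clusters.

**Lemma 3.** *We have $|T_1\cup\dots\cup T_m|\le140\eta$ and $m\le35\eta+\binom{140\eta}{4}$.*

### 3.3 A Gluing Formula

Define

$$\kappa(b)=140\eta+6\Big(35\eta+\binom{140\eta}4\Big).$$

An *interface* is a graph $J$ on a set $U$ with $B\subseteq U\subseteq V$ and $|U\setminus B|\le\kappa(b)$. Its edges are arbitrary, and may be crossing. We write $U_i=U\cap V_i$ and $J_i=J[U_i]$.

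**Theorem 2.** *The rank of $G_1\cup G_2$ is the minimum, over all interfaces $J$, of*

$$r(G_1\cup J_1)+r(G_2\cup J_2)+r(J)-r(J_1)-r(J_2).\tag{1}$$

*Example (continued).* The vertices outside $B$ cannot be omitted. Suppose that $U=B$, and let $6+j$ be the rank of $J\cup K(S)\cup K(S')$ in the plane, so that $0\le j\le3$. Each $G_i\cup J$ is a cone over this graph, and so has rank $12+j$ [21]. For $j=0,1,2,3$, the rank of $J$ in 3-space is at most $6,7,9,12$, respectively. Thus (1) is at least 18. The correct value 17 is attained by $J=Z$. ∎

## 4 From RMSO to MSO

### 4.1 Profiles

In (1), each side is examined only by adding a bounded number of edges to it. We record the possible outcomes.

**Definition 1.** Let $G$ be a $b$-graph. Choose $\ell\le\kappa(b)$ distinct interior vertices, and number them $b+1,\dots,b+\ell$. Choose a graph $J$ on $\{1,\dots,b+\ell\}$, and let $\delta=r(G\cup J)-r(G)$. The *profile* of $G$ is the set of all triples $(\ell,J,\delta)$ obtained in this way.

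**Lemma 4.** *For each $b$ there are finitely many profiles, and the profile of a $b$-graph is computable. The number*

$$\mu(G,H)=r(G)+r(H)-r(G\oplus H)$$

*depends only on the profiles of $G$ and $H$.*

### 4.2 The Rank Automaton

A graph can therefore be replaced by any other with the same profile, at the cost of an additive constant in the rank.

**Lemma 5.** *Given $b$, one can compute a finite deterministic bottom-up tree automaton $A_b$ on $b$-terms, whose states are $b$-graphs and whose transitions have integer weights, with the following property. If the run on $t$ ends in state $R$ and has total weight $w$, then*

$$r(G_t\oplus H)=r(R\oplus H)+w\qquad\text{for every $b$-graph }H.$$

### 4.3 Translating Formulae

In a complete term, the vertices of the denoted graph correspond to the $\mathrm{new}$-nodes. The ends of a leaf $\mathbf e_{ij}$ are its nearest ancestors labelled $\mathrm{new}_i$ and $\mathrm{new}_j$. An edge is represented by the set of all leaves with its two ends. With these conventions, MSO over graphs translates into MSO over terms in the usual way. For the atom $\mathit{link}(F,u,v)$, we move $u$ and $v$ to two additional boundary positions and run the rank automaton.

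**Theorem 3.** *Given $k$ and an RMSO formula $\varphi$, one can compute an MSO formula over trees that is equivalent to $\varphi$ on complete $(k+1)$-terms.*

**Corollary 1.** *The following hold on graphs of tree width at most $k$.*

1. *For fixed $k$, the rank is computable in linear time.*
2. *For fixed $k$, every fixed RMSO sentence can be checked in linear time. For a fixed formula with one free vertex set variable, a smallest or largest solution can be found in linear time.*
3. *Satisfiability and entailment of RMSO sentences are decidable, with $k$ part of the input. It is also decidable whether all graphs denoted by a given regular set of complete terms satisfy a given sentence.*

For instance, one can decide whether every graph in such a recursively defined family is rigid, or remains rigid after the loss of any one bar.

### 4.4 Recognizability and Definability

For a class $L$ of graphs, call two $b$-graphs $G,G'$ *equivalent* if $G\oplus H\in L\iff G'\oplus H\in L$ for every $b$-graph $H$. The class is *recognizable* if this equivalence has finite index for every $b$. No bound on tree width is involved here. Bojańczyk and Pilipczuk [6] proved that every recognizable class of bounded tree width is CMSO-definable.

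**Theorem 4.** *The class of graphs that are rigid in 3-space is recognizable, and so is the class of independent graphs. For every $k$, the members of either class that have tree width at most $k$ form a CMSO-definable class.*

## 5 Conclusions and Future Work

We proved that rigidity in 3-space passes only finitely much information through a separator of a given size. This makes the rigidity matroid accessible to tree automata, and gives linear-time algorithms and decision procedures on graphs of bounded tree width.

Two limitations remain. Our CMSO sentence depends on $k$, and we have not determined whether a single sentence defines rigidity in 3-space on all graphs. Also, the bound $\kappa(b)=O(b^{12})$ makes the automata far too large for practical use. It would be interesting to know whether interfaces of linear size suffice.

## A Missing Proofs

**Proof of Lemma 1.** Let $(F_0,\mathcal X)$ attain the minimum in Theorem 1 for $Z$. No edge of $F_0$ lies in a member of $\mathcal X$, since otherwise it could be dropped from $F_0$. The same pair is admissible for the graph $Z'=F_0\cup\bigcup_{X}K(X)$, which contains $Z$. Hence $r(Z')\le r(Z)$, and $Z'=Z$ because $Z$ is closed. In particular, the members of $\mathcal X$ are cliques of $Z$. We take them as the clusters.

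Put $\nu(n)=\binom n2-\rho(n)$, the nullity of $K_n$. Counting edges gives

$$|Z|=|F_0|+\sum_X\binom{|X|}2-\sum_{h\text{ hinge}}(\deg(h)-1).$$

Subtracting the formula for $r(Z)$, we obtain $\operatorname{null}(Z)=\sum_X\nu(|X|)$.

Let $Y_1,\dots,Y_q$ be a shelling order of all the clusters. Let $\omega=\omega_1+\dots+\omega_q$, where $\omega_i$ is a stress of $K(Y_i)$. We claim that every vertex of the support of any $\omega_i$ is a vertex of the support of $\omega$.

To see this, let $j$ be the largest index with $\omega_j\neq0$, and let $T$ be the intersection of $Y_j$ with the earlier clusters. The stresses $\omega$ and $\omega_j$ agree on every edge of $K(Y_j)$ that is not inside $T$. A vertex of the support of $\omega_j$ has at least four edges in that support. At most three of them lie inside $T$, since $|T|\le4$. This proves the claim for $j$. The claim for the other indices follows by induction, applied to $\omega-\omega_j$.

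In particular, $\omega=0$ forces every $\omega_i$ to be zero. So the sum of the stress spaces is direct, and by dimension it is the whole stress space of $Z$. This is item 1.

The claim also shows that the components of a stress of $Z[A]$ are supported inside $A$. Therefore

$$\operatorname{null}(Z[A])=\sum_X\nu(|X\cap A|).\tag{2}$$

Since $\sum_X\binom{|X\cap A|}{2}=\sum_{e\in Z[A]}\deg(e)$, item 2 follows. If $A$ is a clique with five vertices, the left side of (2) is 1. As $\nu(n)=0$ for $n\le4$, some cluster contains $A$. This is item 3. ∎

**Proof of Lemma 2.** Let $Z_0$ be the set of non-crossing edges of $Z$, and let $N=|Z|-|Z_0|$. Since $Z_0$ contains $G_1\cup G_2$, we have $r(Z_0)=r(Z)$. Thus $N=\operatorname{null}(Z)-\operatorname{null}(Z_0)$.

For a crossing cluster $X_i$, let $D_i$ be the set of non-crossing edges of $K(X_i)$. Define three numbers:

- $n_i$ is the number of crossing edges of $K(X_i)$;
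- $c_i$ is the number of these that lie in an earlier crossing cluster;
- $\gamma_i=r(K(X_i))-r(D_i)\ge0$.

By Lemma 1(1), the stress space of $Z_0$ contains the direct sum of the stress spaces of the $D_i$ and of the non-crossing clusters. Hence

$$N\le\sum_i\big(\operatorname{null}(K(X_i))-\operatorname{null}(D_i)\big)=\sum_i(n_i-\gamma_i).$$

On the other hand, the clusters contain $\sum_i(n_i-c_i)$ distinct crossing edges, and this number is at most $N$. It follows that

$$\sum_i(\gamma_i-c_i)\le0.\tag{3}$$

The edges counted by $c_i$ are crossing pairs inside $T_i$. In particular, $c_i\le4$.

Call $i$ *regular* if $|X_i\cap B|\le2$ and $X_i\cap B\subseteq T_i$. By 2-thinness, each triple in $B$ lies in at most one cluster. Also, each vertex of $B$ lies in $X_i\setminus T_i$ for at most one $i$. So at most $\eta$ indices are not regular, and each contributes at least $-4$ to (3).

Now let $i$ be regular, and put $s=|X_i\cap B|$. Let $a\le a'$ be the sizes of $X_i\setminus V_1$ and $X_i\setminus V_2$, in increasing order. Then $a\ge1$, and $a+a'+s\ge5$ implies $a'+s\ge3$. By submodularity,

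$$r(D_i)\le\rho(a+s)+\rho(a'+s)-\rho(s).$$

Write $\rho(n)=3n-6+\varepsilon(n)$. Thus $\varepsilon(0)=6$, $\varepsilon(1)=3$, $\varepsilon(2)=1$, and $\varepsilon(n)=0$ for $n\geq3$. The linear terms cancel, and we get

$$\gamma_i\ge\varepsilon(s)-\varepsilon(a+s).$$

The set $T_i$ contains the $s$ vertices of $X_i\cap B$, and these belong to no crossing pair. This gives the following bounds.

| Case | $\gamma_i$ is at least | $c_i$ is at most, if $T_i$ has size 4 | $c_i$ is at most, if $T_i$ has size $\le 3$ |
|---|---|---|---|
| $s=0,\ a=1$ | 3 | 3 | 2 |
| $s=0,\ a\ge2$ | 5 | 4 | 2 |
| $s=1$ | 2 | 2 | 1 |
| $s=2$ | 1 | 1 | 0 |

Every regular index therefore contributes at least 0 to (3), and at least 1 if $|T_i|\le3$. So at most $4\eta$ regular indices have $|T_i|\le3$. Adding the indices that are not regular gives $5\eta$. ∎

**Proof of Lemma 3.** We may assume $m\ge1$. Let $Q_i=K(X_1)\cup\dots\cup K(X_i)$, and set

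$$f_i=3|X_1\cup\dots\cup X_i|-6-r(Q_i).$$

By (R1), $f_1=0$ and $f_i\ge0$ for all $i$.

For $i\geq2$, start from $Q_{i-1}\cup K(T_i)$ and add the vertices of $X_i\setminus T_i$ one at a time. Join each to three vertices of $X_i$ that are already present, or to all of them if there are fewer than three. By (R2), each added edge increases the rank. At most $3+2+1$ edges are lost in this way, so $f_i\le f_{i-1}+6$. If $|T_i|=4$, none is lost, and

$$f_i\le f_{i-1}-\big(r(Q_{i-1}\cup K(T_i))-r(Q_{i-1})\big).$$

Call $i$ *passive* if $|T_i|=4$ and $K(T_i)\subseteq\operatorname{cl}(Q_{i-1})$. By Lemma 2, the sequence $(f_i)$ increases at most $5\eta$ times, and by at most 6 each time. It strictly decreases at every non-passive index with $|T_i|=4$. So there are at most $30\eta$ such indices, and at most $35\eta$ non-passive indices altogether.

*Claim. If $i$ is passive, every $x\in T_i$ lies in at least two of $X_1,\dots,X_{i-1}$.*

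Suppose that $x$ lies in only one of them, say $X_j$. Since $|X_i\cap X_j|\le2$, there is a vertex $y\in T_i\setminus X_j$. As $i$ is passive, $xy\in\operatorname{cl}(Q_{i-1})$.

There is a vertex $w\in X_j\setminus\{x\}$ with $yw\notin Z$. Otherwise, $y$ and four vertices of $X_j\setminus\{x\}$ would form a clique. By Lemma 1(3), this clique would lie in a cluster. That cluster would differ from $X_j$ and share four vertices with it, contrary to 2-thinness.

Choose distinct $w',w''\in X_j\setminus\{x,w\}$. Let $I$ be a maximal independent subset of the edges of $Q_{i-1}$ that avoid $x$. Since $Z$ is closed and $yw\notin Z$, the set $I\cup\{yw\}$ is independent. By (R3), so is

$$I\cup\{xy,xw,xw',xw''\}.$$

This set lies in $\operatorname{cl}(Q_{i-1})$, so $r(Q_{i-1})\ge|I|+4$.

However, every neighbour of $x$ in $Q_{i-1}$ lies in $X_j$, and $K(X_j\setminus\{x\})\subseteq\operatorname{cl}(I)$. Because $K_5$ is a minimal dependent set, $I\cup\{xw,xw',xw''\}$ spans all the edges of $Q_{i-1}$ at $x$. Thus $r(Q_{i-1})\le|I|+3$. This contradiction proves the claim.

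By the claim, if $i$ is passive then every vertex of $T_i$ belongs to some $T_j$ with $j<i$. By induction, every $T_i$ is contained in the union $T^*$ of the sets $T_j$ with $j$ non-passive. We have $|T^*|\le4\cdot35\eta=140\eta$. By 2-thinness, distinct passive indices give distinct four-element subsets of $T^*$. The bound on $m$ follows. ∎

**Proof of Theorem 2.** For any interface $J$, submodularity gives

$$r(G_1\cup J)\le r(G_1\cup J_1)+r(J)-r(J_1),$$
$$r(G_1\cup G_2\cup J)\le r(G_1\cup J)+r(G_2\cup J_2)-r(J_2).$$

So (1) is always at least $r(G_1\cup G_2)$.

To attain equality, let $U$ consist of $B$, all the sets $T_i$, and the following vertices. For each crossing cluster $X$, take three vertices from each of $X\setminus V_1$ and $X\setminus V_2$, or the whole set if it has fewer than three. By Lemma 3, $|U\setminus B|\le\kappa(b)$. Let $J=Z[U]$, and write $g(A)=r(Z[A])$. Since $G_i\cup J_i\subseteq Z[V_i]$, it suffices to show that

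$$g(V)+g(U_1)+g(U_2)-g(V_1)-g(V_2)-g(U)=0.\tag{4}$$

For $S\subseteq V$, define

$$\begin{aligned}\Delta(S)={}&\rho(|S|)+\rho(|S\cap U_1|)+\rho(|S\cap U_2|)\\&-\rho(|S\cap V_1|)-\rho(|S\cap V_2|)-\rho(|S\cap U|).\end{aligned}$$

For an edge $e$, the number $\rho(|e\cap A|)$ is 1 if $e\subseteq A$, and 0 otherwise. Hence, by Lemma 1(2), the left side of (4) equals

$$\sum_X\Delta(X)+\sum_{e\in Z}(1-\deg(e))\,\Delta(e).$$

We check that every term vanishes.

- If $S\subseteq V_1$, then $S\cap V_1=S$, $S\cap U=S\cap U_1$ and $S\cap V_2=S\cap U_2$. So $\Delta(S)=0$. The case $S\subseteq V_2$ is symmetric. This covers all non-crossing edges and clusters.
- If $S\subseteq U$, then $S\cap V_i=S\cap U_i$, and again $\Delta(S)=0$.
- A crossing edge $e$ of $Z$ is spanned by $G_1\cup G_2$, so it is in the support of a stress. By Lemma 1(1), $\deg(e)\ge1$. If $\deg(e)=1$, its coefficient is zero. If $\deg(e)\geq2$, then $e\subseteq T_i\subseteq U$ for some $i$, so $\Delta(e)=0$.
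- Let $X$ be a crossing cluster, and let $x\in X\setminus U$, say with $x\in V_1\setminus B$. Then $U$ contains three vertices of $X\setminus V_2$. Deleting $x$ from $X$ thus lowers both $\rho(|X|)$ and $\rho(|X\cap V_1|)$ by 3, and leaves the other four terms unchanged. Deleting all such vertices in turn gives $\Delta(X)=\Delta(X\cap U)=0$. ∎

**Proof of Lemma 4.** In a triple $(\ell,J,\delta)$, we have $\ell\le\kappa(b)$ and $0\le\delta\le|J|$. So there are finitely many possible triples. The profile is computed by trying all the choices in Definition 1.

By Theorem 2,

$$\mu(G,H)=\max\big\{r(J_1)+r(J_2)-r(J)-\delta_1-\delta_2\big\}.$$

Here $(\ell_1,J_1,\delta_1)$ ranges over the profile of $G$, and $(\ell_2,J_2,\delta_2)$ over that of $H$, subject to $\ell_1+\ell_2\le\kappa(b)$. The graph $J$ ranges over the graphs on $b+\ell_1+\ell_2$ vertices that induce $J_1$ and $J_2$ on the two sides. This expression involves only the profiles. ∎

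**Proof of Lemma 5.** Fix an effective enumeration of the $b$-graphs up to isomorphism. Let $\operatorname{rep}(G)$ be the first graph in it with the same profile as $G$. By Lemma 4, the function $\operatorname{rep}$ is computable and has finitely many values. Moreover, for all $H$,

$$r(G\oplus H)=r(\operatorname{rep}(G)\oplus H)+r(G)-r(\operatorname{rep}(G)).\tag{5}$$

At a node of a term, the automaton applies the node's operation to the states of its children, obtaining a $b$-graph $G$. At a leaf, $G$ is the constant. The automaton then enters the state $\operatorname{rep}(G)$, with weight $r(G)-r(\operatorname{rep}(G))$. The reachable states and their transitions are computed by saturation.

We prove the stated property by induction on the term. For a constant, it is (5). Suppose that it holds for $t_1$ and $t_2$, with states $R_1,R_2$ and weights $w_1,w_2$. Using it twice,

$$r(G_{t_1}\oplus G_{t_2}\oplus H)=r(R_1\oplus G_{t_2}\oplus H)+w_1=r(R_1\oplus R_2\oplus H)+w_1+w_2.$$

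For any $G$, the graphs $\mathrm{new}_i(G)\oplus H$ and $G\oplus\mathrm{new}_i(H)$ are isomorphic once the numbering is ignored. Therefore

$$r(\mathrm{new}_i(G_{t_1})\oplus H)=r(R_1\oplus\mathrm{new}_i(H))+w_1=r(\mathrm{new}_i(R_1)\oplus H)+w_1.$$

In both cases, (5) completes the inductive step. ∎

**Proof of Theorem 3.** Let $b=k+1$. The relation between a leaf and its ends is MSO-definable on terms. So is the relation of denoting the same edge. This translates the ordinary atoms and the quantifiers, and it remains to translate $\mathit{link}(F,u,v)$ for $u\ne v$.

Relabel the given term $t$ to a $(b+2)$-term $t'$, as follows. A leaf that does not represent an edge of $F$ becomes $\mathbf 0$. In any other leaf $\mathbf e_{ij}$, an index is replaced by $b+1$ if the corresponding end is $u$, and by $b+2$ if it is $v$. All other labels are kept.

Up to isolated vertices, $G_{t'}$ is the graph $F$, with $u$ and $v$ as the boundary vertices $b+1$ and $b+2$. Let $R$ be the final state of $A_{b+2}$ on $t'$. Applying Lemma 5 with $H=\mathbf e_{b+1,b+2}$ and with $H=\mathbf 0$, we obtain

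$$r(F\cup\{uv\})-r(F)=r(R\oplus\mathbf e_{b+1,b+2})-r(R).$$

So $\mathit{link}(F,u,v)$ holds exactly when $R$ belongs to a computable set of states. The labels of $t'$ are MSO-definable from $t,F,u,v$. The run of a finite automaton on these labels is described by one set variable for each state. This gives the required formula. ∎

**Proof of Corollary 1.** Compute a complete $(k+1)$-term for the input graph in linear time. For item 1, run $A_{k+1}$, add up the weights, and apply Lemma 5 with $H=\mathbf 0$.

By Theorem 3 and [20], every RMSO formula can be compiled into a finite tree automaton. Running this automaton gives model checking, and the usual dynamic programming over its states gives optimal solutions [1]. This proves item 2.

The complete terms form a regular tree language. Item 3 therefore reduces to emptiness and inclusion for finite tree automata, both of which are decidable. ∎

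**Proof of Theorem 4.** Put $\operatorname{dof}(G)=3|V(G)|-r(G)$, which is nonnegative. For $b$-graphs $G$ and $H$,

$$\operatorname{dof}(G\oplus H)=\operatorname{dof}(G)+\operatorname{dof}(H)-3b+\mu(G,H),$$

and $\mu(G,H)\ge0$. A graph on $n$ vertices is rigid exactly when $\operatorname{dof}=3n-\rho(n)$. This value is at most 6, and depends only on $\min(n,3)$. In particular, if $\operatorname{dof}(G)\ge3b+7$, then $G\oplus H$ is never rigid.

By Lemma 4, the equivalence class of $G$ for rigidity is thus determined by three pieces of data: its profile, $\min(\operatorname{dof}(G),3b+7)$, and $\min(|V(G)|,3)$. These take finitely many values.

Next, $G\oplus H$ is independent if and only if $G$ and $H$ are both independent and $\mu(G,H)$ equals the number of edges they share on the boundary. So the equivalence class of $G$ for independence is determined by its profile, its edges between boundary vertices, and whether it is independent. Both classes are therefore recognizable.

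Finally, the graphs of tree width at most $k$ form a recognizable class [11], and recognizable classes are closed under intersection. Definability now follows from [6]. ∎
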